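\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\large\bf $B_c$ Production by Double Parton Scattering\\ and the Yields at LHCb}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the cross-section for any narrow $(\bar bc)$ level when $\bar b$ and $c$ come from two different parton collisions. This term is of the same order, $\alpha_s^4$, as the subprocess $gg\to B_cb\bar c$. At leading order in the quark velocity $v$ it is fixed by the double parton distributions and by the wave function on a single plane, with no hadronization parameter. All orbital waves appear at first order in $v$, and the components odd under reflection in that plane are absent. For independent gluons we estimate 50 nb for the $1S$ states and up to 185 nb for all 16 narrow states in the LHCb rapidity range. The latest gluon-fusion value is 62 nb. LHCb data allow the first estimate and disfavour the second.
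\end{abstract}

\section{Introduction}

A $B_c$ meson can be formed only in a collision that creates both a $b\bar b$ and a $c\bar c$ pair. Gouz et al.\ \cite{gouz} used the $O(\alpha_s^4)$ subprocess $gg\to B_c^+b\bar c$ \cite{lo} to predict about $10^9$ mesons per year in the LHCb acceptance, with the $P$-waves at 7\% of the $S$-waves.

Later NRQCD predictions rest on the same single parton scattering (SPS) mechanism \cite{eq}. The most recent one \cite{li} gives 124 nb for $2<|Y|<4.5$ at 13 TeV, that is 62 nb of $B_c^+$ in one hemisphere. The $1D$ yield is found to be about 1\% of the $1S$ yield \cite{dwave}.

There is a second mechanism of order $\alpha_s^4$. In double parton scattering (DPS) the two pairs are created by $gg\to b\bar b$ and $gg\to c\bar c$ at different points of one $pp$ collision. The $\bar b$ and $c$ can bind if these points are no farther apart than the size of the meson.

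So far this mechanism has been treated in hadronization models. Egede et al.\ \cite{egede} found it to be large in PYTHIA, with a rate sensitive to the colour reconnection model. Kiselev, Novoselov and Tagiev \cite{knt} studied it for charmonia and $cc$ diquarks, using a colour factor, a duality window in the pair mass and a calibration to SPS. Projections on Wigner functions have also been used, with the quark separation drawn from an assumed Gaussian \cite{wigner}. The general form of a coalescence rate, two spectra times the overlap of a source with $|\psi|^2$, is known from light nuclei and hadronic atoms \cite{coal}.

Here we calculate the source from the QCD amplitude. The main result is eq.~(\ref{master}), which reduces to eq.~(\ref{main}) for independent gluons. To our knowledge these formulae, and the velocity scaling and selection rule that follow from them, are new. Their accuracy is that of the SPS calculation: tree level and leading order in $v$. The yields in Section 5 need further phenomenological input and are estimates.

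\section{The wave functions of the $(\bar bc)$ family}

We take $m_b=4.8$ GeV and $m_c=1.5$ GeV, so that $M=m_b+m_c=6.3$ GeV and $\mu=m_bm_c/M=1.143$ GeV. The 16 narrow states of \cite{gouz} form the multiplets $1S$, $1P$, $2S$, $1D$ and $2P$, where $n=1$ denotes the lowest level of each $l$. We neglect spin-dependent forces in the radial functions $R_{nl}$ and define
\begin{equation}
\rho_{nl}(r)=\frac{2l+1}{4\pi}\,R_{nl}^2(r).
\end{equation}

The production formulae hold for any potential. For numerical work we approximate the states of $V=C\ln r+{\rm const}$, $C=0.733$ GeV \cite{qr}, by oscillator functions,
\begin{equation}
\rho_{nl}=\frac{\beta^3}{\pi^{3/2}}\,{\cal P}_{nl}(s)\,e^{-s},\qquad s=\beta^2r^2,\qquad
\beta^2=\frac{\mu C}{2n+l-1/2}.
\label{osc}
\end{equation}
This $\beta$ minimizes the mean energy and gives the exact kinetic energy $C/2$. The polynomials ${\cal P}_{nl}$ are listed in Table 1.

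For the ground state we can also avoid choosing a potential. Let $\delta=E_{1P}-E_{1S}$. Following the method of Bertlmann and Martin \cite{bm}, take $g(r)R_{1S}(r)Y_{1m}$ as a trial function for the $1P$ level. Integration by parts with the $1S$ Schr\"odinger equation gives
$$
2\mu\delta\,\langle g^2\rangle\le\langle g'^2+2g^2/r^2\rangle ,
$$
where the averages are taken in the $1S$ state. Put $g=\sqrt r$ and use $\langle r\rangle\langle 1/r\rangle\ge1$. Then, for any central potential,
\begin{equation}
\frac{\langle r\rangle}{\langle 1/r\rangle}\le a^2,\qquad
\langle 1/r\rangle\ge\frac1a,\qquad a^2\equiv\frac{9}{8\mu\delta}.
\label{mom}
\end{equation}
The Martin-potential spectrum of \cite{gouz} gives $\delta=0.43$ GeV. The mean position of the two LHCb $1P$ peaks \cite{lhcbP} lies 0.41 GeV above the $1S$ centroid \cite{atlas}. We use $\delta=0.40$ GeV, since a smaller $\delta$ only weakens (\ref{mom}).

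\section{$B_c$ production in double parton scattering}

The calculation rests on two conditions.

{\sf 1.} The two hard subprocesses factorize from the protons, as in the tree-level treatment of DPS by Diehl, Ostermeier and Sch\"afer \cite{dos}. The two-parton correlators are smooth in the parton momentum fractions.

{\sf 2.} The colour-singlet pair binds according to the potential model and does not interact with the rest of the event. The same assumption is made in the colour-singlet SPS calculation.

\subsection{The amplitude}

Consider $gg\to\bar b(p_1)\,b(l_1)$ and $gg\to c(p_2)\,\bar c(l_2)$. For a meson $H$ of momentum $P=Mu$ and rapidity $Y$ we write
$$
p_1=m_bu+q,\qquad p_2=m_cu-q,\qquad u\cdot q=0 .
$$
In the meson rest frame $q=(0,{\bf q})$ with $|{\bf q}|\sim\mu v$.

Let ${\cal M}(q)$ be the $pp$ amplitude for free quarks. It is a vector in the 36 spin and colour states of the $\bar bc$ pair. Let $\Psi({\bf r})$ be the meson wave function in the same space, normalized to unity, and $\tilde\Psi({\bf q})$ its Fourier transform. The meson amplitude is
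$$
{\cal M}_H=\sqrt{\frac{2M}{2m_b\,2m_c}}\int\frac{d^3q}{(2\pi)^3}\,\tilde\Psi^\dagger({\bf q})\,{\cal M}(q).
$$
Define the matrix ${\cal R}(q,q')$ as ${\cal M}(q){\cal M}^\dagger(q')$, divided by the flux and summed over the unobserved $b$, $\bar c$ and proton remnants, with the usual momentum-conserving delta function. Then
\begin{align}
\frac{d\sigma_H}{dY\,d^2P_T}&=\frac{1}{4\mu(2\pi)^3}\int\frac{d^3q\,d^3q'}{(2\pi)^6}\,
\tilde\Psi^\dagger({\bf q})\,{\cal R}(q,q')\,\tilde\Psi({\bf q}'),\label{bound}\\
\frac{d\sigma_{\bar bc}}{dY_1d^2p_{1T}\,dY_2d^2p_{2T}}&=\frac{{\rm Tr}\,{\cal R}(q,q)}{4(2\pi)^6}.\label{open}
\end{align}
The usual DPS formula gives the diagonal (\ref{open}). We need the dependence on $\Delta=q-q'$.

Put $Q_i=p_i+l_i$. The hard amplitudes $h_i$ depend only on the large components of the gluon momenta, which equal $Q_i^+$ for one proton and $Q_i^-$ for the other. The amplitude, with its delta function, is therefore proportional to
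$$
\int d^4z_1\,d^4z_2\;e^{iQ_1\cdot z_1+iQ_2\cdot z_2}\,h_1h_2\,
\langle X_A|A(z_1)A(z_2)|p_A\rangle\,\langle X_B|A(z_1)A(z_2)|p_B\rangle .
$$
The gluon colour and polarization indices are contracted with the $h_i$.

The recoil momenta $l_i$ are the same in the amplitude and in its conjugate. Hence $Q_1-Q_1'=\Delta$ and $Q_2-Q_2'=-\Delta$. Introduce
$$
K_i=\tfrac12(Q_i+Q_i'),\qquad \xi_i=z_i-z_i',\qquad y=\tfrac12(z_1+z_1'-z_2-z_2').
$$
The total phase in ${\cal R}$ becomes $K_1\cdot\xi_1+K_2\cdot\xi_2+\Delta\cdot y$. Summing over the remnants and removing the overall translation, we get
\begin{equation}
{\cal R}\propto\int\prod_{i=1}^2\frac{d^3l_i}{2l_i^0}\,d^4\xi_i\int d^4y\;
e^{i(K_1\cdot\xi_1+K_2\cdot\xi_2+\Delta\cdot y)}\,h_1h_2\,h_1'^\dagger h_2'^\dagger\,G_AG_B ,
\label{R}
\end{equation}
where
$$
G_{A}=\langle p_A|A(-\xi_2/2)\,A(y-\xi_1/2)\,A(y+\xi_1/2)\,A(\xi_2/2)|p_A\rangle ,
$$
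and $G_B$ is defined in the same way. At $\Delta=0$ this is the starting point of the usual DPS formula \cite{dos}. At leading power the plus coordinates are set to zero in $G_A$, and the minus coordinates in $G_B$.

The relative momenta enter (\ref{R}) in four places.

a) The $h_i$ vary on the scale of the quark masses. We may put $q=q'=0$ in them.

b) The dependence on $K_{iT}$ is sharp, but the $l_{iT}$ are integrated over. A shift of $l_{iT}$ removes $q+q'$ from $K_{iT}$ and changes only smooth factors. The integration then sets $\xi_{iT}=0$, which gives collinear distributions. The shifts of $K_i^\pm$ are of relative order $v$.

c) The $y^-$ integral acts on $G_A$ alone. The factor $e^{i\Delta^+y^-}$ makes the gluon momentum fractions in the amplitude and its conjugate differ by the relative amounts $\Delta^+/Q_i^+$. In the meson rest frame one sees that $|\Delta^+|\le u^+|{\bf q}-{\bf q}'|$. Also $Q_i^+\ge p_i^+\simeq m_iu^+$. The mismatch is thus $O(v)$ at any $P_T$, and we drop it. The same holds for $\Delta^-$ and $G_B$.

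d) The transverse separation ${\bf y}$ extends over the whole proton. The phase $\Delta_T\cdot{\bf y}$ is not small and must be kept.

Thus the only change from the usual DPS integrand is the factor $e^{i\Delta\cdot y}$, with $y$ purely transverse. Equation (\ref{open}) fixes the normalization:
\begin{equation}
{\cal R}(q,q')=4(2\pi)^6\int d^2y\;w({\bf y})\,e^{i\Delta\cdot y},
\label{Rw}
\end{equation}
\begin{equation}
w({\bf y})=\int dx_1dx_2d\bar x_1d\bar x_2\,F_A(x_1,x_2,{\bf y})\,F_B(\bar x_1,\bar x_2,{\bf y})\,
\frac{d\hat\sigma_{\bar b}}{dY_1d^2p_{1T}}\otimes\frac{d\hat\sigma_c}{dY_2d^2p_{2T}} .
\label{w}
\end{equation}
Here $F_{A,B}$ are the double parton distributions with all their spin and colour components. The $d\hat\sigma$ are the Born cross-sections at $p_i=m_iu$, with the spin and colour indices of $\bar b$ and $c$ left open. The $q\bar q$ subprocesses enter in the same way.

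\subsection{The cross-section}

We reach the meson rest frame by a boost along the beam to $P_z=0$, followed by a boost along ${\bf P}_T$, which we take as the $x$ axis. This is the Collins--Soper frame \cite{cs}. The first boost leaves $y$ unchanged. After the second one the spatial separation of the production points is
\begin{equation}
{\bf r}({\bf y})=(\gamma y_x,\;y_y,\;0),\qquad \gamma=\sqrt{1+u_T^2},\qquad u_T=P_T/M .
\label{r}
\end{equation}
Their time separation is $|t|=u_T|y_x|\le|{\bf r}|$. The energies of order $\mu v^2$ that we have neglected therefore give phases of order $\mu v^2r\sim v$, at any $P_T$.

In this frame $\Delta\cdot y=-({\bf q}-{\bf q}')\cdot{\bf r}$. When (\ref{Rw}) is inserted into (\ref{bound}), both momentum integrals become Fourier transforms, and
\begin{equation}
\boxed{\;\frac{d\sigma_H}{dY\,d^2P_T}=\frac{(2\pi)^3}{\mu}\int d^2y\;
\Psi^\dagger({\bf r}({\bf y}))\,w({\bf y})\,\Psi({\bf r}({\bf y})).\;}
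\label{master}
\end{equation}
As a check, replace $\Psi$ by plane waves and sum over them with $d^3q/(2\pi)^3$. Since $d^3p_1d^3p_2/(E_1E_2)=d^3P\,d^3q/(\mu E)$, this returns the open cross-section (\ref{open}).

The parts of $F_{A,B}$ that come from perturbative parton splitting behave as $\alpha_s/y^2$. They belong to the orders $\alpha_s^5$ and $\alpha_s^6$ \cite{dgs} and are not included. The SPS--DPS interference involves three-gluon correlators at transverse separations below $1/m_c$. At zero separation these have three transverse indices and vanish in an unpolarized proton. At our accuracy (\ref{master}) is therefore simply added to the SPS cross-section.

\subsection{Independent gluons}

Suppose the two gluons are uncorrelated in spin, colour and momentum, so that $F_{A,B}=g(x_1)g(x_2)F(y)$ with $\int d^2y\,F=1$. The usual effective cross-section is given by $1/\sigma_{\rm eff}=\int d^2y\,F^2$.

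Each subprocess now gives a unit colour matrix. It also gives a unit spin matrix, because parity allows only a normal polarization, which vanishes at tree level. Hence $w$ equals $1/36$ times the unit matrix, times $F^2$, times the two inclusive quark spectra. Note that this $w$ is unchanged by any colour rotation of the quarks in the field of the remnants.

For a level of spin $J$ with orbital quantum numbers $n,l$, the sum of $\Psi^\dagger\Psi$ over polarizations is isotropic and equals $(2J+1)R_{nl}^2/4\pi$. Define the spectra in the transverse four-velocity,
$$
S_Q(Y,u_T)=\frac{d\sigma_Q}{dY\,d^2u_T},\qquad {\bf u}_T={\bf p}_T/m_Q .
$$
Using $M^2/(m_b^2m_c^2)=1/\mu^2$, we obtain
\begin{equation}
\boxed{\;\frac{d\sigma_H}{dY\,d^2u_T}=\frac{2J+1}{36}\left(\frac{2\pi}{\mu}\right)^{3}S_b\,S_c
\int d^2y\,F^2(y)\,\frac{R_{nl}^2\big(\sqrt{\gamma^2y_x^2+y_y^2}\,\big)}{4\pi}.\;}
\label{main}
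\end{equation}
Within each multiplet the levels are populated as $2J+1$. In particular the direct ratio $B_c^*/B_c$ is 3, whereas SPS gives 2.5 \cite{gouz,li}.

\section{The excited states}

\subsection{Velocity scaling}

For a meson much smaller than the proton we can replace $F(y)$ by $F(0)$. Rescaling $y_x$ gives $\int d^2y\,R^2/4\pi=\langle1/r\rangle/2\gamma$, so that
\begin{equation}
\frac{d\sigma_H}{dY\,d^2u_T}=\frac{2J+1}{72}\left(\frac{2\pi}{\mu}\right)^{3}S_b\,S_c\,F^2(0)\,
\frac{\langle1/r\rangle_{nl}}{\gamma}.
\label{point}
\end{equation}
The matrix element is $\langle1/r\rangle\sim\mu v$ for every $l$. In SPS it is $|R^{(l)}(0)|^2\sim(\mu v)^{3+2l}$. Writing $m$ for either quark mass, we have $S_Q\sim\alpha_s^2(xg)^2/m^2$ and
$$
\frac{\sigma_{\rm DPS}}{\sigma_{\rm SPS}}\sim\frac{(xg)^2F^2(0)}{m^4}\,\frac1{v^{2+2l}} .
$$
The new term is a power correction as $m\to\infty$, so it does not conflict with NRQCD factorization. It is enhanced by two extra gluon densities, and by $v^{-2}$, $v^{-4}$ and $v^{-6}$ for the $S$-, $P$- and $D$-waves.

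\subsection{Radiative transitions}

By (\ref{r}), the wave function is needed only on the plane $z=0$. There $Y_{lm}$ vanishes when $l+m$ is odd. Hence {\it orbital components with odd $l+m$ along the Collins--Soper axis are not produced}. This follows from (\ref{master}) for arbitrary parton correlations and any $P_T$.

For independent gluons the $P$-waves have $m=\pm1$ with equal weights and random quark spins. Consider an axial level $\cos\theta\,|{}^1P_1\rangle+\sin\theta\,|{}^3P_1\rangle$. The state $J_z=0$ is absent from the singlet part and makes up half of the triplet part, so its population is $\frac12\sin^2\theta$. For the $2^+$ level the Clebsch--Gordan coefficients give the total populations $1:3:6$ for $|J_z|=0,1,2$.

Let $c$ be the cosine of the photon angle to the axis. The normalized distributions for $1^+\to B_c\gamma$ are $\frac32(1-c^2)$ and $\frac34(1+c^2)$ for $|J_z|=0,1$. For the {\sf E1} transition $2^+\to B_c^*\gamma$ they are $\frac14(5-3c^2)$, $\frac38(3-c^2)$ and $\frac34(1+c^2)$ for $|J_z|=0,1,2$. The directly produced states therefore decay as $1+\lambda c^2$, with
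\begin{equation}
\lambda(1^+\to B_c\gamma)=\frac{2-3\sin^2\theta}{2+\sin^2\theta},\qquad
\lambda(2^+\to B_c^*\gamma)=\frac{21}{73}.
\end{equation}
These values do not depend on $P_T$, on the radial wave function or on the proton profile.

\section{The yields at LHCb}

\subsection{Estimates}

We take a Gaussian gluon profile with the slope $B=4.1$ GeV$^{-2}$ extracted from $J/\psi$ photoproduction \cite{fsw}. Then $F=e^{-y^2/4B}/4\pi B$ and $\sigma_{\rm eff}=8\pi B=40$ mb. The sum of (\ref{main}) over a multiplet is
\begin{equation}
\frac{d\sigma_{nl}}{dY\,d^2u_T}=\left(\frac{2\pi}{\mu}\right)^{3}\frac{S_bS_c\,I_{nl}}{9(4\pi B)^2},\qquad
I_{nl}=\int d^2y\,e^{-y^2/2B}\rho_{nl}(r({\bf y})).
\end{equation}
For the functions (\ref{osc}) the integral is Gaussian. With $\epsilon=1/(2B\beta^2)$,
\begin{equation}
I_{nl}=\frac{\beta}{\sqrt\pi}\,{\cal P}_{nl}(-\partial_\tau)\,
\big[(\tau\gamma^2+\epsilon)(\tau+\epsilon)\big]^{-1/2}\Big|_{\tau=1}.
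\label{I}
\end{equation}

For the $1S$ state there is also a bound that holds for any potential. Change variables from ${\bf y}$ to the planar vector ${\bf r}$. The measure $\rho_{1S}\,d^2r$ has total weight $\langle1/r\rangle/2$, and the mean of $r^2$ in it is $\langle r\rangle/\langle1/r\rangle$. Jensen's inequality for the exponential, together with (\ref{mom}), gives
\begin{equation}
I_{1S}\ge\frac1{2\gamma a}\exp\left[-\frac{(1+\gamma^{-2})\,a^2}{4B}\right].
\label{floor}
\end{equation}

We take $S_b$ and $S_c$ from the 13 TeV data. This assumes that the product form (\ref{main}) survives radiative corrections to the separate subprocesses. For $2<Y<4.5$ the charm cross-section is $\sigma_c=2369\ \mu$b \cite{charm}. The values $\sigma(B^\pm)=86.6\ \mu$b \cite{bplus} and $f_u+f_d=0.692$ \cite{fc} give $\sigma_b=125\ \mu$b.

We treat the spectra as flat in rapidity over this range and use a common shape,
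$$
S_Q=\frac{\sigma_Q}{2.5}\,\frac{2}{\pi\kappa^2}\,x^6,\qquad x=(1+u_T^2/\kappa^2)^{-1/2}.
$$
We identify the $D$-meson and $c$-quark transverse momenta. The measured fraction $2072/2709$ of $D^0$ mesons with $p_T>1$ GeV \cite{charm} then gives $\kappa^2=3.1$. Thus $S_c(0)=0.50$ GeV$^{-2}$, and
\begin{equation}
\sigma_{nl}=\frac25\,N\sigma_b\,\bar I_{nl},\qquad
N=\left(\frac{2\pi}{\mu}\right)^{3}\frac{S_c(0)}{9(4\pi B)^2}=3.48\cdot10^{-3}\ {\rm GeV}^{-1}.
\end{equation}
The average over $P_T$ is evaluated with the two-point Gauss rule,
$$
\bar I=\int_0^110x^9I\,dx\simeq0.802\,I(x=0.950)+0.198\,I(x=0.742).
$$

LHCb measures the fraction $f_c$ for $4<p_T<25$ GeV. For the $B_c$ this cut means $x<x_0=0.941$. It multiplies the nodes by $x_0$ and the prefactor by $x_0^{10}=0.543$. The same cut keeps 0.657 of the $b$ spectrum. The results are collected in Table 1.

\begin{table}[ht]
\begin{center}
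\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
state & ${\cal P}_{nl}(s)$ & $\beta$, GeV & $\bar I$, GeV & DPS, nb & SPS, nb & $10^3f_c^{\rm DPS}$\\
\hline
$1S$ & $1$ & 0.747 & 0.285 & 50 & 34 & 0.29\\
$1P$ & $2s$ & 0.579 & 0.308 & 53 & 6 & 0.32\\
$2S$ & $\frac23(s-\frac32)^2$ & 0.489 & 0.117 & 20 & 22 & 0.12\\
$1D$ & $\frac43s^2$ & 0.489 & 0.205 & 36 & -- & 0.23\\
$2P$ & $\frac45s(s-\frac52)^2$ & 0.432 & 0.150 & 26 & -- & 0.16\\
\hline
sum & & & & 185 & 62 & 1.12\\
\hline
\end{tabular}
\end{center}
\caption{Direct production of the $(\bar bc)$ multiplets at 13 TeV for $2<Y<4.5$, one charge only. The SPS column is half of Table IV of \cite{li}. The last column refers to $4<p_T<25$ GeV.}
\end{table}

With the same proton and quark inputs, the bound (\ref{floor}) gives $\bar I_{1S}\ge0.198$ GeV. Hence $\sigma_{1S}\ge34$ nb for any potential, and the size of the effect is not an artefact of the oscillator functions.

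The numbers scale roughly as $\sigma_c/(\kappa^2B^2)$. We regard them as uncertain by a factor of two from these inputs and from relativistic corrections. This does not cover parton correlations or the break-up of the meson. Colour correlations need not be small here, since $1/y$ is not far below $m_c$. Note also that the SPS column is a pure leading-order result, while the measured spectra in the DPS column contain higher orders.

\subsection{Comparison with data}

LHCb finds $f_c\,{\rm Br}(B_c\to J/\psi\mu\nu)=5.09\cdot10^{-5}$ \cite{fc}. With the lattice branching ratio of 1.50\% \cite{hpqcd} this gives $f_c=3.4\cdot10^{-3}$. The DPS share $\phi$ of the measured yield is then 0.09 for the $1S$ states alone. It rises to 0.22 when $1P$ and $2S$ are added, and to 0.33 for all 16 states.

By (\ref{main}), $f_c^{\rm DPS}$ grows in proportion to charm production, which rises by $k=2369/1419=1.67$ between 7 and 13 TeV \cite{charm}. If the SPS fraction and the proton profile do not change with energy, then
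\begin{equation}
\frac{f_c(13\ {\rm TeV})}{f_c(7\ {\rm TeV})}=\frac1{1-\phi\,(1-1/k)} .
\end{equation}
The three shares above give 1.04, 1.10 and 1.15. The measured ratio is $1.02\pm0.02\pm0.04$ \cite{fc}, which implies $\phi<0.25$ at two standard deviations.

The ground-state estimate agrees with this limit. The central value for all 16 states exceeds it. The $1P$ and $1D$ rows together would also saturate the measured $1P$ fraction of $0.20\pm0.05$ \cite{lhcbP}, leaving no room for SPS. The excited-state rows should therefore be read as upper estimates. These states are the largest and the most easily broken up, and some $2P$ levels may lie above the $BD$ threshold.

The limit also constrains the proton. The $\Upsilon D$ data give $\sigma_{\rm eff}=18$ mb \cite{upsD}. A Gaussian profile with this value has $B=1.84$ GeV$^{-2}$, and (\ref{I}) then gives $\phi=0.36$ from the $1S$ states alone. So the usual picture of uncorrelated gluons in a narrow Gaussian profile is disfavoured by the $B_c$ data, unless the bound pairs are substantially depleted after production.

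\section{Conclusions}

At order $\alpha_s^4$ the $B_c$ cross-section contains, besides gluon fusion, the double scattering term (\ref{master}). It is expressed through the double parton distributions and the meson wave function, and no new hadronization parameter is needed.

For independent gluons the $1S$ states add about 50 nb per charge in the LHCb rapidity range, which is comparable to the leading-order SPS value. For the nominal year of \cite{gouz}, taken as 2 fb$^{-1}$, this means about $2\cdot10^8$ $B_c^\pm$ mesons. The full cascade could give up to $7\cdot10^8$, although the data prefer less.

The mechanism has distinctive signatures. The ratio $B_c^*/B_c$ is 3, the $P$-waves are aligned along the Collins--Soper axis, and the $1D$ to $1S$ ratio is about 0.7 against about 0.01 in SPS. A measurement of the $1D$ yield would thus be a sensitive test.

The derivation is at tree level. We have not proved factorization to all orders or calculated the survival of the excited states in the underlying event. Both are needed for a precise prediction of the total yield.

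\end{document}
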